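\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Traces of Green's functions as Poisson transforms]{Traces of Green's functions on $\HH^q$ as Poisson transforms}
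\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In work motivated by the Gross--Zagier conjecture on higher Green's functions, Alfes, Funke, Herrero and Imamo\=glu used regularized theta lifts to obtain a finite formula for the traces of these functions over geodesic hypersurfaces of hyperbolic $q$-space. We give a short proof of their formula, in full generality, from Green's identity, Poisson summation and the residue theorem. Up to a polynomial, each hypersurface integral is the Poisson transform of a truncated power of a quadratic polynomial on the boundary. The generating series of these transforms is a holomorphic series of Eisenstein type, whose modularity is visible from its definition. The convergence of the traces is a by-product, and the rationality results at special points follow.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
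\tableofcontents

\section{Introduction}

The higher Green's functions of the modular curve are the resolvent kernels $G_s$ of its Laplacian at the integers $s\geq2$. Gross and Zagier \cite{GZ86} predicted that suitable combinations of their CM values are, up to explicit factors, logarithms of algebraic numbers. This is now a theorem of Bruinier, Li and Yang \cite{BLY25}, and a counterpart for traces on hyperbolic $3$-space was found in \cite{HIPS25}.

Alfes, Funke, Herrero and Imamo\=glu \cite{AFHI26} recently considered $G_s$ on hyperbolic space of any dimension $q\geq 2$ and integrated one variable over geodesic hypersurfaces. For even $s$ they obtained a finite formula. Their proof expands the traces in hypergeometric functions and recognizes the result as a regularized theta lift of raised Maass--Poincar\'e series. The lift is then determined by analytic continuation from its Fourier expansion \cite[Theorems 2.14 and 2.15]{Bru02} and its singularities \cite[Theorem 6.2]{Bor98}, as in \cite{BS21}.

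In this note we prove the same formula directly. No regularized integral or analytic continuation occurs, and every modular form that we use is holomorphic on the upper half-plane $\HH$. Throughout, $j\geq0$ and $q\geq2$ are integers, and
\[
n:=2j+1,\qquad k:=n+1+\frac{q-1}{2}=\frac{q+3}{2}+2j .
\]
We write $t_+:=\max\{t,0\}$, $e(t):=e^{2\pi it}$ and $(t)_r:=t(t+1)\cdots(t+r-1)$, and we put
\[
p(t):=\sum_{r=0}^jp_rt^{2r+1},\qquad p_r:=\binom jr\frac{(j+\frac{q+1}2)_r}{(\frac32)_r}.
\]

\bigskip
\noindent\emph{The case $q=2$.}
The idea is easiest to see for $\PSL_2(\Z)$. Let $\mathcal Q_D$ be the set of integral binary quadratic forms $[a,b,c]$ of discriminant $D>0$, and let $S_{[a,b,c]}\subset\HH$ be the geodesic $a(x^2+y^2)+bx+c=0$. The trace $\tr_D\,G_s(P,\cdot)$ is the sum of the cycle integrals of $G_s(P,\cdot)$ over the classes in $\mathcal Q_D$, normalized as in \eqref{eq:trace} below.

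\begin{theorem}[{\cite[Theorem 1.1]{AFHI26}}]\label{thm:q2}
Suppose that Kohnen's space $S^+_{\frac52+2j}(\Gamma_0(4))$ is zero and that $D$ is not a square. There is a constant $C\in\sqrt D\,\Q$ such that, for all $P=x+iy\in\HH$,
\[
\tr_D\,G_{2+2j}(P,\cdot)=\frac{C}{y^{n}}-2\sum_{\substack{[a,b,c]\in\mathcal Q_D\\ a<0<a(x^2+y^2)+bx+c}}p\bigl(\sinh d(P,S_{[a,b,c]})\bigr).
\]
\end{theorem}

Move the finite sum to the left hand side. Proposition \ref{prop:wall} will show that what stands there is a multiple of the Poisson transform of the function
\begin{equation}\label{eq:zagier}
u\longmapsto\sum_{[a,b,c]\in\mathcal Q_D,\ a<0}(au^2+bu+c)_+^{n}\qquad(u\in\R).
\end{equation}
These are the sums of Zagier \cite{Zag99}, who discovered that they are constant for $n=1$ and $n=3$. The Poisson transform of a constant is a multiple of $y^{-n}$, which explains the shape of the theorem.

\bigskip
\noindent\emph{The general case.}
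We work in the setting of \cite{AFHI26}. Let $L=(\Z\ell\oplus\Z\ell')\oplus^\perp K$ be an even lattice of signature $(1,q)$, with quadratic form $Q(Y)=\frac12(Y,Y)$, where $\ell,\ell'$ are isotropic and $(\ell,\ell')=1$. We identify $L'/L$ with $K'/K$ and put $V:=L\otimes\R$. The space $W:=K\otimes\R$ is Euclidean for $|x|^2:=-Q(x)$, and
\[
\HH^q:=\{P=(x,y):x\in W,\ y>0\}
\]
carries the metric $(|\mathrm dx|^2+\mathrm dy^2)/y^2$. The letters $a,c\in\R$ and $b\in W$ always denote the coordinates of a vector $Y=a\ell'+c\ell+b\in V$. Put
\[
Y[u]:=a|u|^2+(b,u)+c\quad(u\in W),\qquad Y[P]:=ay^2+Y[x].
\]
If $Q(Y)<0$, the equation $Y[P]=0$ defines a geodesic hypersurface $S_Y$, with hyperbolic surface measure $\sigma$. The inequality $aY[P]<0$ says that $S_Y$ is a hemisphere enclosing $P$.

Let $\SO(V)^+$ be the identity component of $\SO(V)$, and let $\Gamma$ be a subgroup of finite index in $\SO(L)\cap\SO(V)^+$ that fixes $L'/L$ pointwise. Its Green's function is $G_s(P,P'):=\sum_{\gamma\in\Gamma}g_s(\cosh d(P,\gamma P'))$, where $g_s$ is given in terms of the Legendre function of the second kind by
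\[
g_s(t):=(2\pi)^{-\frac q2}e^{-\pi i\frac{q-2}2}(t^2-1)^{-\frac{q-2}4}Q^{\frac{q-2}2}_{s-2+\frac q2}(t).
\]
For $\mu\in L'/L$ and $0<m\in\Z-Q(\mu)$ let $L_{\mu,-m}:=\{Y\in L+\mu:Q(Y)=-m\}$ and
\begin{equation}\label{eq:trace}
\tr_{\mu,m}\,G_s(P,\cdot):=\sum_{Y\in\Gamma\backslash L_{\mu,-m}}\int_{\Gamma_Y\backslash S_Y}G_s(P,P')\dd\sigma(P').
\end{equation}
The symbol $\sum_{\mu,m}$ denotes a sum over all such pairs. Finally, let $B_r$ be the Bernoulli polynomial, let $\BB_r(t):=B_r(t-\lfloor t\rfloor)$, and for $b\in K'$ put (with $0^0=1$)
\[
\beta_b(P):=\frac{y\,|b|^{2j+2}}{(q-1+2j)(j+1)}+\frac{j!}2\sum_{r=0}^j\frac{(j+\frac{q+1}2)_r\,|b|^{2j-2r}}{(j-r)!\,(2r+2)!\,y^{2r+1}}\,\BB_{2r+2}((b,x)).
\]
The main theorem of \cite{AFHI26} is the following. The spaces of modular forms in it are recalled in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 5.11]{AFHI26}}]\label{thm:main}
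Let $f\in M^!_{\frac{1-q}2-2j,L}$ have Fourier coefficients $a_f(\mu,m)$. For all $P\in\HH^q$,
\begin{multline*}
\sum_{\mu,m}m^{j+\frac12}a_f(\mu,-m)\,\tr_{\mu,m}\,G_{2+2j}(P,\cdot)
=\sum_{b\in K'}a_f(b,Q(b))\,\beta_b(P)\\
-2\sum_{\substack{Y\in L',\ Q(Y)<0\\ a<0<Y[P]}}a_f(Y,Q(Y))\,|Q(Y)|^{j+\frac12}\,p\bigl(\sinh d(P,S_Y)\bigr).
\end{multline*}
The traces converge absolutely, and each of the three sums has finitely many non-zero terms.
\end{theorem}

We deduce it from a statement in which $f$ does not appear. Consider the finite sum
\[
R_{\mu,m}(P):=\sum_{\substack{b\in K+\mu\\|b|^2=m}}\beta_b(P)-m^{j+\frac12}\sum_{\substack{Y\in L_{\mu,-m}\\ aY[P]<0}}p\bigl(\sinh d(P,S_Y)\bigr).
\]

\begin{theorem}\label{thm:modular}
For all $P\in\HH^q$ the traces $\tr_{\mu,m}\,G_{2+2j}(P,\cdot)$ converge absolutely, and
\[
E_P(\tau):=-\beta_0(P)\,\e_0+\sum_{\mu,m}\Bigl(m^{j+\frac12}\,\tr_{\mu,m}\,G_{2+2j}(P,\cdot)-R_{\mu,m}(P)\Bigr)e(m\tau)\,\e_\mu
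\]
is a holomorphic modular form in $M_{k,L^-}$.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item By Green's identity, the Poisson transform of $Y[u]_+^n$ is a multiple of the integral of $g_{n+1}$ over $S_Y$, corrected by the polynomial $p$ on one side of $S_Y$.
\item We sum the Poisson transforms of theta functions of the definite lattice $K$ against $(a\tau+r)^{-n-1}$, as in an Eisenstein series. By the Lipschitz formula and step (1), the Fourier expansion of this modular form is $E_P$.
\item The product of $f$ and $E_P$ has weight $2$, so its constant term vanishes. This is Theorem \ref{thm:main}.
\end{enumerate}

Several ingredients have a history. The sums \eqref{eq:zagier}, their Bernoulli corrections for square $D$, and their connection with modular forms of half-integral weight are due to Zagier \cite{Zag99}; see also \cite{Ben15}, and \cite{Kar22} for binary Hermitian forms. Step (2) is a smoothed version of this connection for lattices of any rank, and we prove it from scratch. The passage from boundary values to eigenfunctions is the classical Poisson transform \cite{Hel84}. Poincar\'e averages of theta series for the Weil representation were studied by Williams \cite{Wil18}. For $q=2$, related local polynomials and generating series occur in the theory of locally harmonic Maass forms \cite{BKK15,BKZ14}. Step (3) is the easy half of Borcherds' duality \cite[Theorem 3.1]{Bor99}, and by the other half Theorem \ref{thm:modular} may be regarded as a reformulation of Theorem \ref{thm:main}. Our contribution is its direct proof.

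Section \ref{sec:prelim} recalls the facts on modular forms that we need, and Section \ref{sec:geometry} sets up the Poisson transform. Step (1) is carried out in Section \ref{sec:integrals}. Section \ref{sec:traces} contains steps (2) and (3), followed by the formulas for single traces and the evaluation at special points.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Weil representation}
We follow \cite[Section 1.1]{Bru02}. The group $\Mp_2(\Z)$ consists of the pairs $(\gamma,\phi)$ with $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\SL_2(\Z)$ and $\phi$ a holomorphic square root of $C\tau+D$. It acts on $\CC[L'/L]=\bigoplus_\mu\CC\e_\mu$ by the Weil representation $\rho_L$, which is unitary. The complex conjugate of $\rho_L$ is the Weil representation $\rho_{L^-}$ of $L^-:=(L,-Q)$, and it coincides with that of the positive definite lattice $(K,-Q)$. For $\kappa\in\frac12\Z$ put
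\[
(F|_\kappa(\gamma,\phi))(\tau):=\phi(\tau)^{-2\kappa}\rho_{L^-}(\gamma,\phi)^{-1}F(\gamma\tau).
\]
A holomorphic $F\colon\HH\to\CC[L'/L]$ that is invariant under this action has an expansion $F=\sum_\mu F_\mu\e_\mu=\sum a_F(\mu,m)e(m\tau)\e_\mu$. It belongs to $M^!_{\kappa,L^-}$, $M_{\kappa,L^-}$ or $S_{\kappa,L^-}$ if the exponents $m$ that occur are bounded below, non-negative or positive, respectively. The spaces for $L$ are defined in the same way with $\rho_L$. In weight $2-k=\frac{1-q}2-2j$, invariance under $(-1,i)$ gives
\begin{equation}\label{eq:even}
f_\mu=f_{-\mu}\qquad(f\in M^!_{2-k,L}).
\end{equation}

\subsection{Two cases of Poisson summation}
For $(a,r)\in\Z^2$ and $u\in W$ define
\[
\theta_{a,r}(\tau,u):=\sum_{b\in K'}e\Bigl(|b-au|^2\tau+r\bigl(a|u|^2+(b,u)\bigr)\Bigr)\e_b .
\]
This is the theta function of $(K,-Q)$ with characteristics $(ru,-au)$. Its classical transformation law in $\tau$ reads
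\begin{equation}\label{eq:theta}
\theta_{a,r}\big|_{\frac{q-1}2}(\gamma,\phi)=\theta_{(a,r)\gamma}.
\end{equation}
This is immediate for $\tau\mapsto\tau+1$, and it is Poisson summation over $K$ for $\tau\mapsto-1/\tau$; see \cite[Theorem 4.1]{Bor98}.

The second case is the Lipschitz formula. Since $n$ is odd, for $a\neq0$, $z\in\R$ and $\tau\in\HH$ it takes the form
\begin{equation}\label{eq:lipschitz}
\frac{n!}{(2\pi i)^{n+1}}\sum_{r\in\Z}\frac{e(rz)}{(a\tau+r)^{n+1}}=\sum_{\substack{t\in z+\Z\\ at<0}}|t|^n\,e(-at\tau).
\end{equation}
For $a=0$ its place is taken by the Fourier series
\begin{equation}\label{eq:bernoulli}
\frac{n!}{(2\pi i)^{n+1}}\sum_{r\neq0}\frac{e(rz)}{r^{n+1}}=-\frac{\BB_{n+1}(z)}{n+1}.
\end{equation}

\section{Hyperbolic geometry and the Poisson transform}\label{sec:geometry}

\subsection{Points and geodesic hypersurfaces}
For $u\in W$ and $P=(x,y)\in\HH^q$ put
\[
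\xi(u):=\ell'+|u|^2\ell+u,\qquad X(P):=y^{-1}\xi(x)+y\ell .
\]
The map $P\mapsto X(P)$ identifies $\HH^q$ with a sheet of the hyperboloid $Q=1$, and in this way $\SO(V)^+$ acts on $\HH^q$ by isometries. We have
\begin{equation}\label{eq:products}
(Y,\xi(u))=Y[u],\qquad(\xi(u),\xi(v))=|u-v|^2,\qquad(X(P),\xi(u))=\frac{y^2+|x-u|^2}y .
\end{equation}
If $Q(Y)=-m<0$, then
\[
t_Y(P):=\frac{(X(P),Y)}{2\sqrt m}=\frac{Y[P]}{2y\sqrt m}
\]
is the hyperbolic sine of the signed distance from $P$ to $S_Y$ \cite[Section 3.2]{Rat06}. Completing the square gives
\begin{equation}\label{eq:square}
aY[u]=|b-au|^2+Q(Y).
\end{equation}
Thus $aY[P]<0$ means that $a\neq0$ and $a^2y^2+|b-ax|^2<m$. For $Y\in L_{\mu,-m}$ this leaves finitely many pairs $(a,b)$, and each pair determines $c$. Hence the sums in Theorem \ref{thm:main} and in $R_{\mu,m}(P)$ are finite.

\subsection{The Poisson transform}
Put $N:=n+q-1$, and let $w_1$ be the component of $w\in W$ along any fixed unit vector. Let $\nu$ be the multiple of the measure $(1+|w|^2)^{-N}\mathrm dw$ on $W$ for which $\int w_1^{2j}\dd\nu=1/n$. The \emph{Poisson transform} of a continuous function $\psi(u)=O(1+|u|^{2n})$ on $W$ is
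\begin{equation}\label{eq:poisson}
\Po[\psi](P):=(2y)^{-n}\int_W\psi(x+yw)\dd\nu(w)=c_0\int_W\psi(u)\,(X(P),\xi(u))^{-N}\dd u .
\end{equation}
Here $c_0>0$ is a constant, and the second expression comes from \eqref{eq:products}. Inside $\Po[\,\cdot\,]$ the variable of integration is always $u$.

The constants in Theorem \ref{thm:main} are essentially the moments $\nu_i:=\int w_1^i\dd\nu$.

\begin{lemma}\label{lem:moments}
We have $\binom n{2r+1}\nu_{2j-2r}=p_r$ for $0\leq r\leq j$, and $\nu_{2j+2}=1/(q-1+2j)$. The function $h(t):=\int(t+w_1)_+^n\dd\nu$ satisfies
\begin{equation}\label{eq:reflection}
h(t)-h(-t)=p(t).
\end{equation}
\end{lemma}

\begin{proof}
The image of $\nu$ under $w\mapsto w_1$ is proportional to $(1+w_1^2)^{-n-q/2}\,\mathrm dw_1$. Euler's beta integral therefore gives
\[
\frac{\nu_{2i}}{\nu_{2i-2}}=\frac{2i-1}{2n+q-1-2i}\qquad(1\leq i\leq j+1).
\]
As $\nu_{2j}=1/n$, the case $i=j+1$ gives $\nu_{2j+2}$. The other cases show that $\binom n{2r+1}\nu_{2j-2r}$, which equals $1$ for $r=0$, is multiplied by $\frac{(j-r)(j+r+(q+1)/2)}{(r+1)(r+3/2)}$ when $r$ is replaced by $r+1$. The same is true of $p_r$. Finally, $n$ is odd and $\nu$ is even, so $h(t)-h(-t)=\int(t+w_1)^n\dd\nu=p(t)$.
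\end{proof}

Let $\Delta$ be the non-negative Laplacian of $\HH^q$, and let $\nabla$ be the hyperbolic gradient.

\begin{lemma}\label{lem:transform}
Let $Q(Y)=-m<0$. Then $\Po\bigl[Y[u]_+^n\bigr]=m^{n/2}h(t_Y)$. The function $h(t_Y)$ is smooth on $\HH^q$, is annihilated by $\Delta+nN$, and satisfies $|\nabla h(t_Y)|\leq Nh(t_Y)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\SO(V)^+$. For all $u$ with at most one exception, $\gamma\xi(u)=J(u)\xi(u^*)$ with $J(u)>0$ and $u^*\in W$. By \eqref{eq:products} we have $|u^*-v^*|^2=|u-v|^2/(J(u)J(v))$, so $\mathrm du^*=J(u)^{1-q}\,\mathrm du$. The integrand of
\[
\Po\bigl[Y[u]_+^n\bigr](P)=c_0\int_W(Y,\xi(u))_+^n\,(X(P),\xi(u))^{-N}\dd u
\]
is homogeneous of degree $n-N=1-q$ in $\xi(u)$. Hence the integral is unchanged under $(Y,P)\mapsto(\gamma Y,\gamma P)$, as is $t_Y(P)$. We may thus assume that $Y\in W$. Then $Y[x+yw]=2y\sqrt m\,(t_Y(P)+w_1)$, with $w_1$ the component along $-Y$, and the first claim follows from \eqref{eq:poisson}.

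The function $(X(P),\ell)^{-N}=y^N$ is annihilated by $\Delta+nN$, and $|\nabla y^N|=Ny^N$. Since $\xi(u)$ lies in the $\SO(V)^+$-orbit of $\ell$, the kernel $(X(P),\xi(u))^{-N}$ has the same two properties. The remaining claims follow by differentiating under the integral sign.
\end{proof}

\section{Hypersurface integrals of Green's functions}\label{sec:integrals}

\subsection{The resolvent kernel}
Put $g(\varrho):=g_{n+1}(\cosh\varrho)$. Then $g(d(P,P'))$ is the kernel of $(\Delta+nN)^{-1}$ on $\HH^q$; see \cite[Equation (2.1)]{BM15} and \cite[8.703]{GR07}. We use only its standard properties: it is positive, it is annihilated by $\Delta+nN$ off the diagonal, and
\begin{gather}
\varrho^{q-1}g(\varrho)\to0,\qquad\mathrm{vol}(S^{q-1})\,\varrho^{q-1}g'(\varrho)\to-1\qquad(\varrho\to0),\label{eq:g0}\\
g(\varrho),\ g'(\varrho)=O(e^{-N\varrho})\qquad(\varrho\to\infty).\label{eq:ginf}
\end{gather}
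For $Q(Y)<0$ define
\[
I_Y(P):=\int_{S_Y}g(d(P,P'))\dd\sigma(P'),
\]
so that $I_{-Y}=I_Y$. The stabilizer $\Gamma_Y$ acts faithfully on $S_Y$, because $Y$ and the vectors $X(P')$ with $P'\in S_Y$ span $V$. As $g>0$, we may unfold \eqref{eq:trace} to get the identity
\begin{equation}\label{eq:unfold}
\tr_{\mu,m}\,G_{2+2j}(P,\cdot)=\sum_{Y\in L_{\mu,-m}}I_Y(P)\qquad\text{in }[0,\infty].
\end{equation}

\subsection{Hypersurface integrals as Poisson transforms}

\begin{proposition}\label{prop:wall}
Let $Q(Y)=-m<0$. For all $P\in\HH^q$,
\[
\Po\bigl[Y[u]_+^n\bigr](P)=m^{n/2}\cdot
\begin{cases}
I_Y(P)&\text{if }Y[P]\leq0,\\
I_Y(P)+p\bigl(\sinh d(P,S_Y)\bigr)&\text{if }Y[P]>0.
\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:transform} and \eqref{eq:reflection}, it suffices to show that $I_Y$ equals $H:=h(-|t_Y|)$. The function $H$ is continuous, and $0\leq H\leq h(0)$. By Lemma \ref{lem:transform} for $\pm Y$, on either side of $S_Y$ it is smooth up to $S_Y$, has bounded gradient, and is annihilated by $\Delta+nN$. On either side, its outward normal derivative along $S_Y$ is $h'(0)=\frac12p'(0)=\frac12$.

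Fix $P$, which may lie on $S_Y$. Apply Green's second identity to $H$ and $g=g(d(P,\cdot))$ on the shell $\varepsilon<d(P,\cdot)<\varrho$ cut along $S_Y$. It says that the integral of $g\,\partial H-H\,\partial g$ over the boundary is zero, where $\partial$ is the outward normal derivative. Now let $\varepsilon\to0$ and $\varrho\to\infty$. The outer sphere has area $O(e^{(q-1)\varrho})$, so it contributes $O(e^{-n\varrho})$ by \eqref{eq:ginf}. The contribution of the inner sphere tends to $-H(P)$ by \eqref{eq:g0}. On the two faces of the cut the terms $H\,\partial g$ cancel and the terms $g\,\partial H$ add up to $g$, so their contribution tends to $I_Y(P)$. Hence $I_Y(P)=H(P)$.
\end{proof}

Summing over a family of parallel vertical hypersurfaces produces the terms $\beta_b$.

\begin{corollary}\label{cor:vertical}
For all $b\in K'$ and $P\in\HH^q$,
\[
-\frac1{n+1}\Po\bigl[\BB_{n+1}((b,u))\bigr](P)=|b|^n\sum_{Y\in b+\Z\ell}I_Y(P)-\beta_b(P),
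\]
where the sum is omitted if $b=0$. In particular, the sum converges.
\end{corollary}

\begin{proof}
Put $z(u):=(b,u)-\lfloor(b,x)\rfloor$. Then $z(x)\in[0,1)$ and $z(x+yw)=z(x)+2y|b|w_1$ for a suitable component $w_1$. The addition formula $B_{n+1}(z+\eta)=\sum_i\binom{n+1}iB_i(z)\eta^{n+1-i}$ and Lemma \ref{lem:moments} give
\[
\frac{\Po\bigl[B_{n+1}(z(u))\bigr](P)}{n+1}
=\frac{2y\,|b|^{2j+2}\,\nu_{2j+2}}{2j+2}+\sum_{r=0}^j\frac{p_r\,|b|^{2j-2r}}{(2r+2)(2y)^{2r+1}}B_{2r+2}(z(x))=\beta_b(P),
\]
where the last step uses $4^r\,r!\,(\frac32)_r=(2r+1)!$. This settles the case $b=0$.

Let $b\neq0$. From $B_{n+1}(z+1)-B_{n+1}(z)=(n+1)z^n$ we get, for all $z\in\R$,
\[
\frac{B_{n+1}(z)-\BB_{n+1}(z)}{n+1}=\sum_{c\leq-1}(z+c)_+^n+\sum_{c\geq0}(-z-c)_+^n .
\]
For $z=z(u)$ the right hand side has one term $(\pm Y[u])_+^n$ for each $Y\in b+\Z\ell$. As $z(x)\in[0,1)$, the sign is always such that $\pm Y[P]\leq0$. The terms are non-negative, so we may apply $\Po$ termwise, and Proposition \ref{prop:wall} completes the proof.
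\end{proof}

\section{Traces of Green's functions}\label{sec:traces}

\subsection{The generating series}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Fix $P$, at which all Poisson transforms will be evaluated. Define
\[
E(\tau):=\frac{n!}{(2\pi i)^{n+1}}\sum_{(a,r)\in\Z^2\setminus\{0\}}T_{a,r}(\tau),
\qquad
T_{a,r}(\tau):=\frac{\Po[\theta_{a,r}(\tau,u)]}{(a\tau+r)^{n+1}} .
\]

\emph{Modularity.} By \eqref{eq:theta} we have $T_{a,r}|_k(\gamma,\phi)=T_{(a,r)\gamma}$. All derivatives of the density of $\nu$ are integrable, so its Fourier transform decays rapidly and $\Lambda:=\sum_{b\in K'}|\Po[e((b,u))]|$ is finite. For an integer $\delta\geq1$, the function
\[
T_{0,\delta}(\tau)=\delta^{-n-1}\sum_{b\in K'}\Po[e((\delta b,u))]\,e(|b|^2\tau)\,\e_b
\]
is therefore holomorphic, with norm at most $\Lambda\delta^{-n-1}$ on all of $\HH$. Every $(a,r)\neq0$ equals $(0,\delta)\gamma=(\delta C,\delta D)$ for some $\delta\geq1$ and $\gamma\in\SL_2(\Z)$. As $\rho_{L^-}$ is unitary, we obtain
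\[
\|T_{\delta C,\delta D}(\tau)\|\leq\Lambda\,\delta^{-n-1}\,|C\tau+D|^{-k}.
\]
Since $n+1\geq2$ and $k\geq\frac52$, the series $E$ converges absolutely and locally uniformly. It is thus holomorphic, and it is invariant in weight $k$ because $\Mp_2(\Z)$ permutes its terms.

\emph{Fourier expansion.} We sum first over $r$. For fixed $\tau$ and $a$, the series over $r$, $b$ and $c$ below converge absolutely with bounds independent of $u$, so they commute with $\Po$.

By \eqref{eq:bernoulli} and Corollary \ref{cor:vertical}, the terms with $a=0$ contribute
\begin{equation}\label{eq:row0}
-\beta_0(P)\,\e_0+\sum_{b\in K'\setminus\{0\}}\Bigl(|b|^n\sum_{Y\in b+\Z\ell}I_Y(P)-\beta_b(P)\Bigr)e(|b|^2\tau)\,\e_b
\end{equation}
to $E(\tau)$. For $a\neq0$ we apply \eqref{eq:lipschitz} with $z=a|u|^2+(b,u)$. The numbers $t\in z+\Z$ are the values $Y[u]$ for $Y=a\ell'+c\ell+b$ with $c\in\Z$, and $|b-au|^2-at=-Q(Y)$ by \eqref{eq:square}. Hence
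\[
\frac{n!}{(2\pi i)^{n+1}}\sum_{r\in\Z}\frac{\theta_{a,r}(\tau,u)}{(a\tau+r)^{n+1}}
=\sum_{b\in K'}\sum_{c\in\Z}\bigl(-\mathrm{sgn}(a)\,Y[u]\bigr)_+^n\;e(-Q(Y)\tau)\,\e_Y .
\]
By \eqref{eq:square} again, only vectors with $Q(Y)<0$ give non-zero terms. Proposition \ref{prop:wall}, applied to $-\mathrm{sgn}(a)Y$, shows that the terms with $a\neq0$ contribute
\begin{equation}\label{eq:rows}
\sum_{a\neq0}\ \sum_{\substack{b\in K',\ c\in\Z\\ Q(Y)<0}}|Q(Y)|^{n/2}\Bigl(I_Y(P)+\mathbf 1_{aY[P]<0}\;p\bigl(\sinh d(P,S_Y)\bigr)\Bigr)e(|Q(Y)|\tau)\,\e_Y .
\end{equation}
This iterated series converges because $E$ does. Its terms are non-negative for $\tau\in i\R_{>0}$, so it converges absolutely on $\HH$ and may be ordered by $m=|Q(Y)|$. Together with Corollary \ref{cor:vertical}, this shows that the sum \eqref{eq:unfold} is finite. Adding \eqref{eq:row0} and \eqref{eq:rows} gives $E=E_P$. No negative exponents occur, so $E_P\in M_{k,L^-}$.
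\end{proof}

\subsection{Finite sum representation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F\in M_{k,L^-}$. The representations $\rho_L$ and $\rho_{L^-}$ are dual to each other, so $\sum_\mu f_\mu F_\mu$ is a weakly holomorphic modular form of weight $2$ for $\SL_2(\Z)$. By the residue theorem its constant term vanishes:
\begin{equation}\label{eq:residue}
\sum_\mu a_f(\mu,0)\,a_F(\mu,0)+\sum_{\mu,m}a_f(\mu,-m)\,a_F(\mu,m)=0 .
\end{equation}
For $F=E_P$ this reads
\[
\sum_{\mu,m}m^{j+\frac12}a_f(\mu,-m)\,\tr_{\mu,m}\,G_{2+2j}(P,\cdot)=a_f(0,0)\,\beta_0(P)+\sum_{\mu,m}a_f(\mu,-m)\,R_{\mu,m}(P).
\]
The vectors with $aY[P]<0$ come in pairs $\pm Y$, which contribute equally by \eqref{eq:even}. Exactly one member of each pair satisfies $a<0<Y[P]$. This gives the stated formula.
\end{proof}

\subsection{Evaluation at special points}
As in \cite{AFHI26}, the rationality statements use McGraw's theorem \cite{McG03} that $M_{k,L^-}$ has a basis of forms with rational Fourier coefficients. A \emph{special point} is a point $P_X$ with $X(P_X)\in\R X$ for some $X\in L\otimes\Q$ with $Q(X)>0$. Its coordinates satisfy $x\in K\otimes\Q$ and $y\in\sqrt{Q(X)}\,\Q$.

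\begin{corollary}\label{cor:rational}
Let $\lambda(\mu,m)$ be rational numbers, almost all zero, such that $\sum_{\mu,m}\lambda(\mu,m)a_F(\mu,m)=0$ for all $F\in S_{k,L^-}$. There is a constant $C_\lambda\in\Q$ such that, for all $P\in\HH^q$,
\[
\sum_{\mu,m}\lambda(\mu,m)\,m^{j+\frac12}\,\tr_{\mu,m}\,G_{2+2j}(P,\cdot)=\frac{C_\lambda}{y^n}+\sum_{\mu,m}\lambda(\mu,m)\,R_{\mu,m}(P).
\]
At a special point $P=P_X$ this number lies in $\sqrt{Q(X)}\,\Q$.
\end{corollary}

\begin{proof}
The number $y^n\beta_0(P)$ is a non-zero rational constant. By Theorem \ref{thm:modular}, the space $M_{k,L^-}$ thus contains a form with constant term $\e_0$. By McGraw's theorem it contains such a form $F_0$ with rational coefficients. Then $E_P+\beta_0(P)F_0$ is a cusp form, and applying the relation $\lambda$ to it gives the formula.

At a special point, $y^2$, $(b,x)$ and $Y[P]$ are rational for $b\in K'$ and $Y\in L'$. Hence $y^{-n}$, $\beta_b(P)$ and $m^{j+\frac12}|t_Y(P)|^{2r+1}=m^{j-r}\bigl(|Y[P]|/2y\bigr)^{2r+1}$ all lie in $y\Q=\sqrt{Q(X)}\,\Q$.
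\end{proof}

The last assertion is \cite[Corollary 5.13]{AFHI26}. By \eqref{eq:residue} it applies to $\lambda(\mu,m)=a_f(\mu,-m)$ whenever $f$ has rational principal part. Suppose next that the coefficient of index $(\mu,m)$ vanishes on $S_{k,L^-}$, for instance because this space is zero. Then we may take $\lambda$ supported at $(\mu,m)$, and we get
\begin{equation}\label{eq:single}
\tr_{\mu,m}\,G_{2+2j}(P,\cdot)=\frac C{y^n}+m^{-j-\frac12}R_{\mu,m}(P)\qquad\text{with }C\in\sqrt m\,\Q .
\end{equation}
At $P_X$ this lies in $\sqrt{mQ(X)}\,\Q$. These are Theorems 1.6 and 1.8 of \cite{AFHI26}, where $R_{\mu,m}$ is rewritten by means of $Y\mapsto-Y$.

\begin{proof}[Proof of Theorem \ref{thm:q2}]
Take $K=\Z$ with $Q(x)=-x^2$, and $\Gamma=\PSL_2(\Z)$. The polynomials $Y[u]$ with $Y\in L'$ and $Q(Y)=-D/4$ are the integral quadratic polynomials of discriminant $D$. For non-square $D$ none of them has $a=0$. The usual map $F\mapsto\sum_\mu F_\mu(4\tau)$ identifies $S_{k,L^-}$ with $S_k^+(\Gamma_0(4))$. Now apply \eqref{eq:single} with $m=D/4$, and pair $Y$ with $-Y$.
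\end{proof}

\begin{example}
For this lattice and $j=0$ we have $\beta_0(P)=1/(24y)$. The plus space of weight $\frac52$ is spanned by Cohen's Eisenstein series \cite{Coh75},
\[
1-10\,e(\tau)-70\,e(4\tau)-48\,e(5\tau)-\cdots .
\]
For $D=5$, Theorem \ref{thm:modular} gives $\frac{\sqrt5}2\,\tr_5\,G_2(P,\cdot)=\frac{48}{24y}$ whenever no geodesic of discriminant $5$ encloses $P$. In particular $\tr_5\,G_2(i,\cdot)=4/\sqrt5$, in agreement with \cite[Example 1.4]{AFHI26}.
\end{example}

\end{document}
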